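\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\blk}{\operatorname{blk}}
\newcommand{\slope}{\operatorname{sl}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal skew Specht modules]{Joinable diagrams and maximal skew Specht modules for symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McNamara and Pylyavskyy conjectured that the connected skew diagrams which are maximal in the Schur-positivity order are the skew hooks running along the diagonal of a rectangle. We prove this conjecture, using the rule for joining skew diagrams to compute the effect of reversing an initial segment of a skew hook. We then extend the result to diagrams with several components, where the maximum is a product of diagonal skew hooks selected by the Euclidean algorithm.
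\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\mathfrak{S}_n$ be the symmetric group of degree $n$. A skew diagram $D$ with $n$ boxes determines a {\it skew Specht module} $S^D$ over $\CC\mathfrak{S}_n$, whose Frobenius characteristic is the skew Schur function $s_D$. For symmetric functions $f$ and $g$, write $f\geq g$ if $f-g$ is a nonnegative combination of Schur functions. Then
\begin{align*}
s_D\leq s_{D'}\quad\iff\quad S^D\textup{ is isomorphic to a direct summand of }S^{D'}.
\end{align*}
This is the {\it Schur-positivity order}. Its greatest element in degree $n$ is the regular module, which comes from $n$ isolated boxes. The problem of finding the maximal elements becomes interesting when the diagrams are required to be connected.

Suppose $p+q=n+1$, and draw the diagonal from the southwest corner to the northeast corner of a grid with $p$ rows and $q$ columns. The boxes whose interior or northwest corner meets this line form a skew hook (or ribbon) with $n$ boxes, which we call the {\it diagonal skew hook} of span $(p,q)$. McNamara and Pylyavskyy conjectured that these $n$ skew hooks give precisely the maximal elements among connected skew diagrams with $n$ boxes, see \cite[\S1]{mvw}. McNamara and van Willigenburg \cite{mvw} reduced the conjecture to {\it equitable} skew hooks, whose row lengths differ by at most one, as do their column lengths. They also solved the weaker problem in which multiplicities are ignored. Tom and van Willigenburg \cite{tvw} found necessary conditions for maximality, and confirmed the conjecture when the comparable equitable skew hooks form a chain. To our knowledge, the general case has remained open.

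In this paper we prove the conjecture. We show that a connected diagram with $n$ boxes lies below the diagonal skew hook of span $(p,q)$ if and only if it has at most $p$ rows and at most $q$ columns (Theorem \ref{connthm}). We also go beyond the connected case. For $1\leq k\leq\min(p,q)$, the diagrams with $p+q-k$ boxes, at most $p$ rows, at most $q$ columns and at most $k$ components have a greatest element. It is a union of $k$ diagonal skew hooks, whose spans are found by running the Euclidean algorithm on $(p,q)$ one step at a time (Theorem \ref{mainthm}). In both results we determine all cases of equality.

Our approach is suggested by Muth's work \cite{muth} on graded skew Specht modules. Muth expresses the character of an induction product of two {\it joinable} diagrams as a sum over the two ways of joining them. Applying this to skew hooks, he identifies the cuspidal modules of affine type {\tt A} Khovanov-Lauda-Rouquier algebras by comparing characters; see \cite{tiling} for arbitrary convex preorders. We likewise work only with characters, and repeatedly cut and rejoin skew hooks. We need only the ungraded joining rule, which goes back to MacMahon. The main new ingredient is Proposition \ref{reversal}, an exact formula for the change in $s_D$ when an initial segment of a skew hook $D$ is rotated by a half-turn. The formula is a signed sum of skew Schur functions. If one rotates the longest initial segment which follows a straight line from the first corner, all the signs are positive. So a maximal skew hook must follow a straight line from each of its ends, and this forces it to be diagonal.

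Section \ref{prelimsec} fixes notation and reduces the problem to unions of skew hooks. Section \ref{joinsec} contains the reversal formula. In Section \ref{straightsec} we study skew hooks which follow a line. The conjecture is proved in Section \ref{connsec}, where we also give consequences for descent sets. Section \ref{severalsec} treats diagrams with several components.

\section{Preliminaries}\label{prelimsec}

\subsection{Skew diagrams}
Skew diagrams are drawn in the English convention and considered up to translation. We write $\row(D)$ and $\col(D)$ for the numbers of nonempty rows and columns of $D$. We write $\comp(D)$ for the number of edge-connected components, and $\blk(D)$ for the number of $2\times2$ blocks of boxes. A {\it skew hook} is a connected skew diagram with $\blk(D)=0$.

Suppose $D$ has $n$ boxes, and let $o_i$ be the number of columns shared by rows $i$ and $i+1$. Then $\col(D)=n-\sum o_i$, $\comp(D)=\row(D)-\#\{i\mid o_i>0\}$, and $\blk(D)=\sum_{o_i>0}(o_i-1)$. Therefore
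\begin{align}\label{euler}
\row(D)+\col(D)=n+\comp(D)-\blk(D).
\end{align}

\subsection{Skew Schur functions}
We use the following standard facts from \cite[Chapter 7 and Appendix 1]{ec2}. The function $s_D$ is the generating function of the semistandard fillings of $D$, and is the product of the skew Schur functions of the components of $D$. It is unchanged when $D$ is rotated by a half-turn. The involution $\omega$ preserves $\leq$ and corresponds to transposing $D$. The coefficient of $s_\nu$ in $s_D$ is the number of semistandard fillings of content $\nu$ whose reverse row reading word is a lattice word; we call these {\it Littlewood-Richardson fillings}.

Write $f>g$ if $f\geq g$ and $f\neq g$. This relation is preserved under multiplication by a skew Schur function. A diagram $D$ is {\it maximal} in a set of diagrams if no $D'$ in the set has $s_{D'}>s_D$. There are finitely many skew Schur functions of each degree, so every member of a set of diagrams with $n$ boxes lies below a maximal one.

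The highest power of $x_1$ occurring in $s_D$ is $x_1^{\col(D)}$. Together with $\omega$, this shows that $s_D$ determines $\row(D)$ and $\col(D)$, and that
\begin{align}\label{monotone}
s_D\leq s_{D'}\quad\implies\quad \row(D)\leq\row(D')\ \textup{ and }\ \col(D)\leq\col(D').
\end{align}

\subsection{Sliding rows}
The following operation is well known, cf.\ \cite{mvw}.

\begin{lem}\label{slide}
Suppose rows $i$ and $i+1$ of $D$ share a column, and let $D^+$ be obtained by moving rows $1,\ldots,i$ one step east. Then $s_{D^+}>s_D$, $\row(D^+)=\row(D)$ and $\col(D^+)=\col(D)+1$. The number of components is unchanged if $o_i\geq2$, and increases by one if $o_i=1$.
\end{lem}
\begin{proof}
The move lowers $o_i$ by one and fixes the other $o_j$, which gives the numerical statements. Move a Littlewood-Richardson filling of $D$ along with its boxes. The reading word does not change. If an entry of row $i$ has a box below it after the move, then it had one before, and the new entry below it is at least as large as the old one. So we obtain a Littlewood-Richardson filling of $D^+$, and $s_{D^+}\geq s_D$. The inequality is strict because the numbers of columns differ.
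\end{proof}

For $1\leq k\leq\min(p,q)$, let $\mathcal{D}(p,q,k)$ be the set of skew diagrams $D$ with $p+q-k$ boxes such that $\row(D)\leq p$, $\col(D)\leq q$ and $\comp(D)\leq k$.

\begin{cor}\label{thin}
If $D$ is maximal in $\mathcal{D}(p,q,k)$, then $D$ has exactly $p$ rows, $q$ columns and $k$ components, and each component is a skew hook.
\end{cor}
\begin{proof}
Let $n=p+q-k$. Suppose that $\blk(D)>0$ or $\comp(D)<k$. By (\ref{euler}) we have $\row(D)+\col(D)<p+q$. Transposing if necessary, assume $\col(D)<q$. If $\blk(D)>0$, apply Lemma \ref{slide} at an index with $o_i\geq2$. Otherwise $\comp(D)<k$, and we apply it at any index with $o_i>0$; one exists because $\col(D)<q\leq n$. In both cases $D^+\in\mathcal{D}(p,q,k)$, contradicting maximality. So $\blk(D)=0$ and $\comp(D)=k$, and (\ref{euler}) gives the rest.
\end{proof}

\subsection{Words}
A {\it word} is a finite, possibly empty, sequence of the letters $0$ and $1$. A word $w=w_1\cdots w_{n-1}$ determines a skew hook $H(w)$ with $n$ boxes. Box $t+1$ lies directly east of box $t$ if $w_t=0$, and directly north of it if $w_t=1$. Every skew hook arises from exactly one word. We put
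\begin{align*}
r(w):=s_{H(w)}.
\end{align*}
Thus $r(\varnothing)=s_{(1)}$. In general $r(w)$ is the generating function of the {\it $w$-sequences}: the sequences $(f_1,\ldots,f_n)$ of positive integers with $f_t\leq f_{t+1}$ when $w_t=0$, and $f_t>f_{t+1}$ when $w_t=1$.

Let $w^*$ be the reverse of $w$. Then $H(w^*)$ is the half-turn rotation of $H(w)$, so
\begin{align}\label{rotate}
r(w^*)=r(w).
\end{align}
The {\it complement} of $w$ is obtained by exchanging the two letters. The {\it span} of $w$ is $(p,q):=(\row H(w),\col H(w))$; so $w$ has $p-1$ letters $1$ and $q-1$ letters $0$. The {\it height function} of $w$ is $h_w(t):=w_1+\cdots+w_{t-1}$, for $1\leq t\leq n$. We have $h_w(n)=p-1$ and
\begin{align}\label{revheight}
h_{w^*}(t)=h_w(n)-h_w(n+1-t).
\end{align}

\subsection{Lattice vectors}\label{lattice}
For $Z=(z_1,z_2)\in\ZZ^2$, put $|Z|:=z_1+z_2$, and call this the {\it size} of $Z$. If $|Z|>0$, the {\it slope} of $Z$ is $\slope(Z):=z_1/|Z|$. We need two basic properties of Farey fractions, see \cite[Chapter III]{hw}.
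\begin{enumerate}
\item[(F1)] Let $C\in\ZZ_{>0}^2$ be primitive. There are exactly two vectors $X\in\ZZ_{\geq0}^2$ with $|X|\leq|C|$ and $\det(X,C)=\pm1$. These are the {\it parents} $A,B$ of $C$. They satisfy $A+B=C$ and $\slope(A)<\slope(C)<\slope(B)$.
\item[(F2)] Let $X,Y,Z$ have positive size, with $\det(X,Y)=\pm1$. If $\slope(Z)$ lies strictly between $\slope(X)$ and $\slope(Y)$, then $|Z|\geq|X|+|Y|$.
\end{enumerate}

\section{Joinable diagrams}\label{joinsec}

\subsection{Joining and overlapping}
We begin with the joining rule. It is the ungraded form, for skew hooks, of the character formula in \cite[\S6]{muth}.

\begin{lem}\label{join}
For all words $u,v$ we have $r(u)\,r(v)=r(u0v)+r(u1v)$.
\end{lem}
\begin{proof}
Concatenate a $u$-sequence with a $v$-sequence, and compare the two entries at the junction.
\end{proof}

\begin{definition}
Let $m,u,y$ be words. Inside $H(m1u0y)$, take the copy of $H(u)$ given by the displayed factor $u$, and translate it one step south and one step east. Let $T(m,u,y)$ be the union of $H(m1u0y)$ and this translate.
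\end{definition}

Reading $0$ as a step east and $1$ as a step north, $T(m,u,y)$ is the region between the lattice paths $1\,m1u0y\,0$ and $0\,m0u1y\,1$. So it is a connected skew diagram. The next lemma is a $2\times2$ case of the determinantal formulas of Lascoux and Pragacz \cite{lp} and Hamel and Goulden \cite{hg}. We include the usual path-switching proof.

\begin{lem}\label{overlap}
For all words $m,u,y$ and letters $x,c$,
\begin{align*}
r(mxucy)\,r(u)-r(mxu)\,r(ucy)=
\begin{cases}
\phantom{-}s_{T(m,u,y)}&\textup{if }x\neq c,\\
-s_{T(m,u,y)}&\textup{if }x=c.
\end{cases}
\end{align*}
\end{lem}
\begin{proof}
Call the left side $Q(x,c)$. Lemma \ref{join} gives $Q(0,c)+Q(1,c)=0$ and $Q(x,0)+Q(x,1)=0$, so it is enough to compute $Q(1,0)$.

Let $H(u)$ have $\ell$ boxes. Consider quadruples consisting of an $m$-sequence with last entry $e$, a $y$-sequence with first entry $e'$, and two $u$-sequences $f$ and $g$ with $g_\ell\leq e'$. Let $\mathcal{A}$ be the set of quadruples with $e>g_1$, and $\mathcal{B}$ the set of those with $e>f_1$. Their generating functions are $r(m1u0y)r(u)$ and $r(m1u)r(u0y)$. Call $j\in\{0,\ldots,\ell\}$ a {\it cut} of a quadruple if
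\begin{align*}
e&>\max(f_1,g_1)&&\textup{when }j=0,\\
\max(f_j,g_j)&\leq\min(f_{j+1},g_{j+1})&&\textup{when }0<j<\ell\textup{ and }u_j=0,\\
\min(f_j,g_j)&>\max(f_{j+1},g_{j+1})&&\textup{when }0<j<\ell\textup{ and }u_j=1,\\
\max(f_\ell,g_\ell)&\leq e'&&\textup{when }j=\ell.
\end{align*}
If $j$ is a cut, then exchanging $(f_1,\ldots,f_j)$ with $(g_1,\ldots,g_j)$ takes a member of $\mathcal{A}$ to a member of $\mathcal{B}$, and conversely. It does not change the set of cuts. Exchanging at the smallest cut therefore gives a weight-preserving bijection between the members of $\mathcal{A}$ having a cut and the members of $\mathcal{B}$ having a cut.

Now take a quadruple with no cut. Then $f_\ell>e'\geq g_\ell$. Suppose $0<j<\ell$ and $f_{j+1}>g_{j+1}$. Since $j$ is not a cut, we have $f_j>g_{j+1}\geq g_j$ if $u_j=0$, and $g_j\leq f_{j+1}<f_j$ if $u_j=1$. By downward induction, $f_1>g_1$. Since $0$ is not a cut, $e\leq f_1$. So every member of $\mathcal{B}$ has a cut, and the members of $\mathcal{A}$ without a cut are exactly those satisfying
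\begin{align*}
e\leq f_1,\qquad f_\ell>e',\qquad f_j>g_{j+1}\ \ (u_j=0),\qquad g_j\leq f_{j+1}\ \ (u_j=1).
\end{align*}
Write $f$ in the translated copy of $H(u)$, and the other three sequences in $H(m1u0y)$. The displayed inequalities are then the semistandard conditions on the edges shared by the two skew hooks. Hence $Q(1,0)=s_{T(m,u,y)}$.
\end{proof}

\subsection{Reversing an initial segment}
Let $v=v_1\cdots v_\ell$ and $y$ be words. Let $i_1<\cdots<i_N$ be the indices $i\leq\ell/2$ such that $v_i\neq v_{\ell+1-i}$. For each such $i$, put
\begin{align*}
T_i:=T(v_{i+1}\cdots v_{\ell-i},\ v_{\ell+2-i}\cdots v_\ell,\ y).
\end{align*}

\begin{prop}\label{reversal}
For any letter $c$,
\begin{align*}
r(v^*cy)-r(vcy)=\sum_{j=1}^N(-1)^{j-1}\varepsilon_j\,s_{T_{i_j}},
\qquad\textup{where }\ \varepsilon_j=\begin{cases}\phantom{-}1&\textup{if }v_{i_j}\neq c,\\-1&\textup{if }v_{i_j}=c.\end{cases}
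\end{align*}
\end{prop}
\begin{proof}
Call the left side $G(v)$. We use induction on $N$. If $N=0$ then $v=v^*$ and $G(v)=0$. Otherwise write $v=u^*x'm\,x\,u$, where $u$ has length $i_1-1$ and $x'=v_{i_1}\neq x$. Let $\tilde v:=u^*x\,m\,x\,u$. Lemma \ref{join} and (\ref{rotate}) give
\begin{align*}
r(vcy)+r(\tilde vcy)&=r(u^*)\,r(mxucy)=r(u)\,r(mxucy),\\
r(v^*cy)+r(\tilde v^*cy)&=r(u^*xm^*)\,r(ucy)=r(mxu)\,r(ucy).
\end{align*}
Subtract the first line from the second. Since $T(m,u,y)=T_{i_1}$, and $x=c$ if and only if $v_{i_1}\neq c$, Lemma \ref{overlap} gives
\begin{align*}
G(v)+G(\tilde v)=\varepsilon_1s_{T_{i_1}}.
\end{align*}
The word $\tilde v$ differs from $v$ only in position $i_1$. Its indices are therefore $i_2,\ldots,i_N$, with the same signs and the same diagrams as for $v$. The result follows by induction.
\end{proof}

\begin{cor}\label{improve}
Let $v\neq v^*$, and let $y$ be any word.
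\begin{enumerate}
\item[\textup{(i)}] If $h_v-h_{v^*}$ takes values in $\{0,1\}$, then $r(v^*0y)>r(v0y)$.
\item[\textup{(ii)}] If $h_v-h_{v^*}$ takes values in $\{-1,0\}$, then $r(v^*1y)>r(v1y)$.
\end{enumerate}
\end{cor}
\begin{proof}
The function $h_v-h_{v^*}$ starts at $0$, and its increments are $v_t-v_{\ell+1-t}$. In case (i), the nonzero increments must be $1,-1,1,\ldots$ in turn. So $v_{i_1},v_{i_2},\ldots$ is the sequence $1,0,1,\ldots$, and for $c=0$ we get $\varepsilon_j=(-1)^{j-1}$. Since $N\geq1$, the sum in Proposition \ref{reversal} is a nonempty sum of skew Schur functions. Case (ii) is the same with the letters exchanged.
\end{proof}

\begin{example}
Taking $v=0101$, $c=1$ and $y=\varnothing$ gives
\begin{align*}
r(10101)-r(01011)=s_{(3,3,1)/(1)}+s_{(2,2,2)}.
\end{align*}
The dimensions of the corresponding modules satisfy $61-35=21+5$.
\end{example}

\section{Straight skew hooks}\label{straightsec}

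\subsection{Straight words}
Let $\theta\in(0,1)$ be irrational. A word $w$ of length $n-1$ is {\it $\theta$-straight} if
\begin{align*}
h_w(t)=\fl{t\theta}\qquad(1\leq t\leq n),
\end{align*}
and {\it straight} if it is $\theta$-straight for some such $\theta$. Geometrically, a line from the southwest corner of $H(w)$ passes through every box. Prefixes of straight words are straight, and the complement of a $\theta$-straight word is $(1-\theta)$-straight. If $v$ is $\theta$-straight, then so is exactly one of $v0$ and $v1$.

Straight words are the prefixes of characteristic Sturmian words. In that language, Lemma \ref{palin}(ii) below is classical, see \cite{deluca}, and Proposition \ref{bothends} is essentially Fici's description \cite{fici} of bispecial Sturmian words. We give direct proofs.

\begin{lem}\label{palin}
Let $v$ be a straight word.
\begin{enumerate}
\item[\textup{(i)}] If $vc$ is straight, for a letter $c$, then $h_v-h_{v^*}$ takes values in $\{c-1,c\}$.
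\item[\textup{(ii)}] Both $v0$ and $v1$ are straight if and only if $v=v^*$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $v$ have length $n-1$.

(i) Suppose $vc$ is $\theta$-straight, so that $c=\fl{(n+1)\theta}-\fl{n\theta}$. By (\ref{revheight}),
\begin{align*}
h_v(t)-h_{v^*}(t)=\fl{t\theta}+\fl{(n+1-t)\theta}-\fl{n\theta}.
\end{align*}
The first two terms on the right add up to $\fl{(n+1)\theta}$ or $\fl{(n+1)\theta}-1$.

(ii) If both extensions are straight, then $h_v=h_{v^*}$ by (i). Conversely, suppose $v=v^*$. Taking complements if necessary, assume that $v0$ is $\theta$-straight. Put $p=h_v(n)+1$ and $\sigma=p/(n+1)$, so that $\theta<\sigma<1$. For $1\leq t\leq n$ we have $t\sigma>t\theta>h_v(t)$. Using this inequality at $n+1-t$, and then (\ref{revheight}), we get
\begin{align*}
t\sigma=p-(n+1-t)\sigma<p-h_v(n+1-t)=h_v(t)+1.
\end{align*}
So if $\theta'$ is irrational and slightly larger than $\sigma$, then $\fl{t\theta'}=h_v(t)$ for $t\leq n$, and $\fl{(n+1)\theta'}=p$. Thus $v1$ is $\theta'$-straight.
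\end{proof}

\begin{prop}\label{notstraight}
Suppose $w$ is not straight. Write $w=vcy$, where $v$ is the longest straight prefix of $w$ and $c$ is a letter. Then $r(v^*cy)>r(w)$.
\end{prop}
\begin{proof}
The word $vc$ is not straight, so $v\neq v^*$ by Lemma \ref{palin}(ii). The extension of $v$ by the letter $1-c$ is straight, so $h_v-h_{v^*}$ takes values in $\{-c,1-c\}$ by Lemma \ref{palin}(i). Now apply Corollary \ref{improve}.
\end{proof}

\subsection{Diagonal words}
Let $E=(p,q)\in\ZZ_{>0}^2$ and $n=|E|-1$. Define a word $d(E)$ of span $E$ by the first formula below; the second follows from (\ref{revheight}):
\begin{align*}
h_{d(E)}(t)=\lceil t\slope(E)\rceil-1,\qquad h_{d(E)^*}(t)=\fl{t\slope(E)}\qquad(1\leq t\leq n).
\end{align*}
Then $H(d(E))$ is the diagonal skew hook of the introduction. We call $d(E)$ and $d(E)^*$ the {\it diagonal words} of span $E$. They are $\theta$-straight for irrational $\theta$ slightly below and slightly above $\slope(E)$, respectively. They coincide if and only if $E$ is primitive. Their complements are the diagonal words of span $(q,p)$.

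\begin{prop}\label{bothends}
If $w$ and $w^*$ are both straight, then $w$ is a diagonal word.
\end{prop}
\begin{proof}
Let $w$ have span $E=(p,q)$, and put $n=|E|-1$. Suppose $w$ is $\theta$-straight and $w^*$ is $\theta^*$-straight. Let $Z\in\ZZ^2$ have size $t$, with $1\leq t\leq n$. By (\ref{revheight}), the inequality $z_1\geq h_w(t)+1$ is equivalent to $p-z_1\leq h_{w^*}(n+1-t)$. In other words,
\begin{align}\label{twolines}
\slope(Z)>\theta\quad\iff\quad\slope(E-Z)<\theta^*\qquad\qquad(1\leq|Z|\leq n).
\end{align}

If no fraction with denominator at most $n$ lies strictly between $\theta$ and $\slope(E)$, then $w$ is $d(E)$ or $d(E)^*$. So suppose there is such a fraction. Taking complements if necessary, assume $\theta<\slope(E)$. Let $P\in\ZZ_{>0}^2$ be the primitive vector whose slope is the least fraction above $\theta$ with denominator at most $n$. Then $|P|\leq n$ and $\theta<\slope(P)<\slope(E)$. Let $A,B$ be the parents of $P$, as in (F1). The choice of $P$ implies $\slope(A)<\theta$.

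Consider the linear form $\varphi(Z)=z_1-\theta^*|Z|$. By (\ref{twolines}) we have $\varphi(E-P)<0<\varphi(E-A)$. Hence $\varphi(B)=\varphi(E-A)-\varphi(E-P)>0$, that is, $\slope(B)>\theta^*$.

Now let $j$ be maximal with $j|P|\leq n$, and put $Y=E-jP$. Then $1\leq|Y|\leq|P|$. We have $\slope(Y)>\slope(P)$ because $\slope(E)>\slope(P)$, and $\slope(Y)<\theta^*$ by (\ref{twolines}) applied to $jP$. Thus $\slope(P)<\slope(Y)<\slope(B)$. By (F2), $|Y|\geq|P|+|B|$, a contradiction.
\end{proof}

The last lemma of this section is needed only in Section \ref{severalsec}.

\begin{lem}\label{crossing}
Let $P,E\in\ZZ_{>0}^2$, with $P$ primitive and $|\det(P,E)|\geq2$. Suppose that $u=d(P)$ is a prefix of both $d(E)$ and $d(E)^*$. Then one of these two words has $0u0$ or $1u1$ as a consecutive subword.
\end{lem}
\begin{proof}
Since $P\neq E$, the prefix is proper, and $|P|<|E|$. Taking complements if necessary, assume that $\sigma:=\slope(P)<\slope(E)$. Choose an irrational $\theta>\slope(E)$ such that $d(E)^*$ is $\theta$-straight. Write $\sigma=a/b$ with $b=|P|\geq2$, and write $\{\cdot\}$ for the fractional part.

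The prefix hypothesis says that $\fl{j\theta}=\fl{j\sigma}$ for $0<j<b$. For these $j$ we also have $\fl{j\sigma}+\fl{(b-j)\sigma}=a-1$, since $P$ is primitive. Putting $\varepsilon=b\theta-a>0$, we obtain
\begin{align*}
\{j\theta\}-\varepsilon=1-\{(b-j)\theta\}>0\qquad(0<j<b).
\end{align*}
In particular $\varepsilon<1$, so $\fl{b\theta}=a$ and $\{b\theta\}=\varepsilon$.

The triangle with vertices $0,P,E$ has area at least $1$. By Pick's theorem it contains a lattice point $Z$ which is not a vertex, and $Z$ is not on the edge from $0$ to $P$. So $0<|Z|<|E|$ and $\sigma<\slope(Z)<\theta$, whence $\fl{|Z|\theta}>\fl{|Z|\sigma}$. Let $t$ be the least positive integer with $\fl{t\theta}>\fl{t\sigma}$. Then $b<t<|E|$. Put $s=t-b$. We have $\fl{t\theta}>\fl{s\sigma}+a=\fl{s\theta}+\fl{b\theta}$, so $\{s\theta\}+\varepsilon\geq1$. As $\{j\theta\}\geq\varepsilon$ for $1\leq j\leq b$, it follows that
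\begin{align*}
\fl{(s+j)\theta}=\fl{s\theta}+\fl{j\theta}+1\qquad(1\leq j\leq b).
\end{align*}
Since $\fl{\theta}=0$ and $\fl{b\theta}-\fl{(b-1)\theta}=1$, the letters of $d(E)^*$ in positions $s,\ldots,t-1$ spell $1u1$.
\end{proof}

\section{Maximal connected skew Specht modules}\label{connsec}

\subsection{The conjecture of McNamara and Pylyavskyy}

\begin{prop}\label{hookprop}
If $w$ has span $E$, then $r(w)\leq r(d(E))$, with equality if and only if $w$ is a diagonal word.
\end{prop}
\begin{proof}
Suppose $w$ is not diagonal. By Proposition \ref{bothends}, one of $w$ and $w^*$ is not straight. Proposition \ref{notstraight} and (\ref{rotate}) then give a word $w'$ of span $E$ with $r(w')>r(w)$. There are finitely many words of span $E$, so after finitely many such steps we reach a diagonal word.
\end{proof}

The proof is constructive. By Proposition \ref{reversal}, it writes $r(d(E))-r(w)$ as an explicit sum of skew Schur functions $s_{T(m,u,y)}$.

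\begin{thm}\label{connthm}
Let $D$ be a connected skew diagram with $n$ boxes, and let $p,q$ be positive integers with $p+q=n+1$. Then
\begin{align*}
s_D\leq r(d(p,q))\quad\iff\quad\row(D)\leq p\ \textup{ and }\ \col(D)\leq q.
\end{align*}
Equality holds if and only if $D$ is the diagonal skew hook of span $(p,q)$ or its half-turn rotation. In particular, the skew Schur functions of connected diagrams with $n$ boxes have exactly $n$ maximal elements, namely $r(d(p,n+1-p))$ for $1\leq p\leq n$.
\end{thm}
\begin{proof}
The forward implication is (\ref{monotone}). By Corollary \ref{thin} and Proposition \ref{hookprop}, every maximal member of $\mathcal{D}(p,q,1)$ is $H(d(p,q))$ or $H(d(p,q)^*)$. This gives the converse and the statement about equality.

By (\ref{euler}), every connected $D$ with $n$ boxes lies in $\mathcal{D}(p,n+1-p,1)$ for $p=\row(D)$. So it lies below one of the $n$ listed functions. These are pairwise incomparable by (\ref{monotone}).
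\end{proof}

\subsection{Descent sets}
The letters $1$ of $d(p,n+1-p)$ occupy the positions in
\begin{align*}
S_{n,p}:=\bigl\{\fl{j(n+1)/p}\ \big|\ 1\leq j\leq p-1\bigr\}.
\end{align*}

\begin{cor}
Among the subsets $S\subseteq\{1,\ldots,n-1\}$ of size $p-1$, the set $S_{n,p}$ maximizes each of the following:
\begin{enumerate}
\item[\textup{(i)}] the number of standard tableaux with descent set $S$ and any given shape;
\item[\textup{(ii)}] the number of permutations with descent set $S$ and any given cycle type;
\item[\textup{(iii)}] the number of permutations with descent set $S$ and any given number of inversions.
\end{enumerate}
\end{cor}
\begin{proof}
Let $w$ have its letters $1$ in the positions of $S$. By the Robinson-Schensted-Knuth correspondence, the coefficient of $s_\nu$ in $r(w)$ is the number of standard tableaux of shape $\nu$ with descent set $S$. So (i) restates Proposition \ref{hookprop}.

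By \cite{gr}, the number in (ii) is the scalar product of $r(w)$ with the Frobenius characteristic of a representation depending only on the cycle type. This gives (ii).

By \cite{fs}, the number of inversions and the major index of the inverse are equidistributed on permutations with descent set $S$. The major index of the inverse depends only on the insertion tableau, and the descent set depends only on the recording tableau. So (iii) follows from (i).
\end{proof}

\section{Diagrams with several components}\label{severalsec}

\subsection{Farey multisets}
A {\it Farey multiset} is a finite nonempty multiset of primitive vectors in $\ZZ_{\geq0}^2$, any two of which have determinant $0$ or $\pm1$. Let $C$ be a member of largest size. If $|C|=1$, all members are $(1,0)$ or $(0,1)$. Otherwise, by (F1), every member is $C$ or a parent of $C$.

Fix $E=(p,q)\in\ZZ_{>0}^2$, and write $E=gP_0$ with $P_0$ primitive. We define multisets $M_k(E)$ of $k$ vectors with sum $E$, for $k=p+q,\ldots,2,1$. Let $M_{p+q}(E)$ consist of $p$ copies of $(1,0)$ and $q$ copies of $(0,1)$. Obtain $M_k(E)$ from $M_{k+1}(E)$ as follows:
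\begin{enumerate}
\item[(a)] if the members are not all parallel, replace one copy of each of the two smallest distinct members by their sum;
\item[(b)] if the members are all parallel, replace a smallest member and a largest member by their sum.
\end{enumerate}

\begin{lem}\label{farey}
For $k\geq g$, $M_k(E)$ is the only Farey multiset of $k$ vectors with sum $E$. For $k<g$ there is no such Farey multiset, and $M_k(E)$ consists of $k-1$ copies of $P_0$ together with $(g-k+1)P_0$.
\end{lem}
\begin{proof}
By the description above, step (a) is unambiguous on a Farey multiset. If it adds $X$ and $Y$, then all members of the result lie in $\{X,Y,X+Y\}$, so the result is again a Farey multiset. Step (a) applies until we reach $g$ copies of $P_0$, and step (b) applies from then on. This shows that $M_k(E)$ has the stated form for every $k$.

Now let $M$ be a Farey multiset of $k$ vectors with sum $E$. We show by downward induction on $k$ that $k\geq g$ and $M=M_k(E)$. This is clear if $k=p+q$. If $k<p+q$, a largest member $C$ has size at least $2$. Replace one copy of $C$ by its two parents. The result $M^+$ is a Farey multiset of $k+1$ vectors, and step (a) takes $M^+$ back to $M$. By induction, $k+1\geq g$ and $M^+=M_{k+1}(E)$. The members of $M^+$ are not all parallel, so $k+1>g$ and $M=M_k(E)$.
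\end{proof}

\subsection{The greatest element}

\begin{prop}\label{products}
Let $w^{(1)},\ldots,w^{(k)}$ be words whose spans have sum $E$. Suppose that $r(w^{(1)})\cdots r(w^{(k)})$ is maximal among all such products of $k$ factors. Then each $w^{(i)}$ is a diagonal word, and the multiset of their spans is $M_k(E)$.
\end{prop}
\begin{proof}
Each word is diagonal by Proposition \ref{hookprop}, and hence straight. Let $w$ and $w'$ be two of the words, with different indices. We may reverse either of them without changing the product, so the two claims below hold for all choices of orientation.

First, one of $w,w'$ is a prefix of the other. If not, we may write $w=u0y$ and $w'=u1m^*$, after exchanging their roles if necessary. Both $u0$ and $u1$ are straight, so $u=u^*$ by Lemma \ref{palin}(ii). Hence $r(w')=r(m1u)$, and Lemma \ref{overlap} gives
\begin{align*}
r(m1u0y)\,r(u)>r(w')\,r(w).
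\end{align*}
The two new words together have the same letters as the two old ones, so the sum of the spans is unchanged. This contradicts maximality.

Second, $w'$ cannot be written as $mxwxy$ with $x$ a letter. For in that case Lemma \ref{overlap} would give
\begin{align*}
r(mxw)\,r(wxy)>r(w')\,r(w),
\end{align*}
again without changing the sum of the spans.

Let $w$ and $w'$ have spans $P$ and $P'$, with $|P|\leq|P'|$. By the first claim, $w$ and $w^*$ are both prefixes of $w'$ and of $(w')^*$. So $w=w^*$, and $P$ is primitive. By the second claim and Lemma \ref{crossing}, $|\det(P,P')|\leq1$.

Thus all the spans are primitive, except possibly one of largest size, and any two have determinant $0$ or $\pm1$. If all are primitive, they form a Farey multiset, which is $M_k(E)$ by Lemma \ref{farey}. Suppose instead that one span $P'$ is not primitive. Then no determinant involving $P'$ is $\pm1$, so all the spans are parallel to $P'$. The other $k-1$ spans therefore equal $P_0$, and $P'=(g-k+1)P_0$ with $k<g$. This is again $M_k(E)$.
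\end{proof}

\begin{thm}\label{mainthm}
Let $1\leq k\leq\min(p,q)$, and write $M_k(p,q)=\{E_1,\ldots,E_k\}$. Then each $E_i$ lies in $\ZZ_{>0}^2$, and for every $D\in\mathcal{D}(p,q,k)$ we have
\begin{align*}
s_D\leq r(d(E_1))\cdots r(d(E_k)).
\end{align*}
Equality holds if and only if the components of $D$ are the diagonal skew hooks of spans $E_1,\ldots,E_k$, in any order, each possibly rotated by a half-turn.
\end{thm}
\begin{proof}
Any $k$ words whose spans have sum $(p,q)$ give a member of $\mathcal{D}(p,q,k)$, by placing their skew hooks corner to corner. Such words exist because $k\leq\min(p,q)$. So $\mathcal{D}(p,q,k)$ is nonempty and has a maximal member. By Corollary \ref{thin} and Proposition \ref{products}, the components of every maximal member are as described. In particular each $E_i$ is the span of a word, and all maximal members have skew Schur function $r(d(E_1))\cdots r(d(E_k))$. Every $D$ lies below a maximal member, and equality holds exactly when $D$ is itself maximal.
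\end{proof}

\begin{example}
Take $(p,q)=(4,6)$. The greatest elements are as follows.
\begin{align*}
\begin{array}{c|c|l|l}
k&\textup{boxes}&M_k(4,6)&\textup{greatest skew Schur function}\\ \hline
4&6&(1,1),(1,1),(1,2),(1,2)&s_{(1)}^2\,s_{(2)}^2\\
3&7&(1,1),(1,2),(2,3)&s_{(1)}\,s_{(2)}\,r(010)\\
2&8&(2,3),(2,3)&r(010)^2\\
1&9&(4,6)&r(01001010)
\end{array}
\end{align*}
\end{example}

\begin{remark}
The bound $\comp(D)\leq k$ is used only in Corollary \ref{thin}. We do not know whether Theorem \ref{mainthm} remains true without it.
\end{remark}

\end{document}
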